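\documentclass[12pt,leqno]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amscd}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\qed}{\hfill\rule{7pt}{7pt}\medskip}

\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\tw}{\langle d\rangle}
\newcommand{\Sw}{{\rm Sw}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\p}{{\rm pr}}
\newcommand{\CH}[2]{CH_{#1}(#2)[\tfrac1p]}

\begin{document}

\title{The refined characteristic class and a refined\\ Swan class of an \'etale sheaf}
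\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We refine the Swan class of Kato--Saito to a class in the motivic homology
of the punctured neighborhood of the boundary, and prove that it computes
the refined localized characteristic class of Abbes--Saito. The formula holds
with finite coefficients, in every dimension and rank, with no hypothesis on the
ramification and no resolution of singularities. It implies the formula of
Abbes--Saito for the characteristic class without the Kummer type hypothesis
and without a denominator. The refined class is not determined by the
characteristic cycle, even on a curve.
\end{abstract}

Let $X$ be a separated scheme of finite type over a perfect field $k$ of
characteristic exponent $p$, let $j\colon U\to X$ be the immersion of a smooth
open subscheme and put $S=X\setminus U$. Let $\Lambda$ be a finite local ring of
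residue characteristic $\ell\ne p$ and $\F$ be a smooth sheaf of free
$\Lambda$-modules of rank $r$ on $U$. The identity of $j_!\F$ is a cohomology
class of $R{\cal H}om(\p_2^*j_!\F,\p_1^!j_!\F)$ on $X\times X$. By restricting it
to the diagonal and taking the trace, Abbes and Saito \cite{AS} obtain the
{\em refined characteristic class} $C_!(j_!\F)\in H^0(X,j_!\K_U)$, where $\K$
denotes the dualizing complex. Its image in $H^0(X,\K_X)$ is the characteristic
class $C(j_!\F)$. For $X$ smooth, they also lift
$C_!(j_!\F)-rC_!(j_!\Lambda)$ to a class supported on $S$, which we denote by
$C_{S!}(\F)$. The ramification of $\F$ thus gives an element at each corner of the
square
$$\begin{CD}
H^0_S(X,j_!\K_U)@>>>H^0(X,j_!\K_U)\\
@VVV@VVV\\
H^0_S(X,\K_X)@>>>H^0(X,\K_X).
\end{CD}$$

The main theorem of Abbes and Saito, \cite{AS} Theorem 3.3.1, concerns the lower
right corner. It identifies the element there with minus the naive Swan class of
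Kato--Saito \cite{KS}, provided that the coefficients are a finite extension of
$\mathbb Q_\ell$ and that $\F$ is potentially of Kummer type. Tsushima \cite{Ts}
proved the formula at the lower left corner, assuming strong resolution of
singularities. Later work has centered on the characteristic cycle of Saito
\cite{Sa}. Umezaki, Yang and Zhao \cite{UYZ} compared it with the Swan class under
hypotheses that include resolution. Yang and Zhao \cite{YZ} proved that it
computes $C(j_!\F)$ if $X$ is smooth and quasi-projective; see \cite{BXY},
\cite{SXY} for localized and microlocal developments. We know of no general formula
in the upper row.

In this paper, we compute the element at the upper left corner, and hence all
four, for every $X$ and $\F$. Suppose that $\F$ is defined by a torsor
$V\to U$ under a finite group $G$ and a representation $M$. To each conjugacy
class $[\sigma]\neq1$ of $G$, we attach a class $e_G(\sigma)$ in a group
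$A_S(X,U)$, the motivic counterpart of $H^0_S(X,j_!\K_U)$ with coefficients in
$\Z[\frac1p]$. It depends only on the covering and is given by intersection
products. We prove in Theorem \ref{main} that
$$C_{S!}(\F)=-\cl\ \Sw_!(\F),\qquad
\Sw_!(\F)=\sum_{[\sigma]\ne1}e_G(\sigma)\otimes\bigl(r-\Tr(\sigma\colon M)\bigr).$$
The image of $\Sw_!(\F)$ in the Chow group comes from a class
$\Sw(\F)\in\CH0S$, which lifts both the Swan class and the naive Swan class of
Kato--Saito. In particular, the equality
$$C(j_!\F)=r\cdot C(j_!\Lambda)-\cl\ \Sw(\F)$$
and its localized form hold unconditionally, with finite and with $\ell$-adic
coefficients. As $p$ is inverted throughout, we do not address the integrality of
the Swan class at $p$.

The upper row contains information that no formula in terms of the
characteristic cycle can give. For a point $x$ of a curve, $A_x(X,U)$ is the group
$K^\times/(1+\mathfrak m_x)$ of the local field $K$, with $p$ inverted. The Swan
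conductor is the valuation of $\Sw_!(\F)$. The class $\Sw_!(\F)$ itself remembers
the leading coefficient of an Artin--Schreier equation, and it can be non-zero for
a tamely ramified sheaf. It may be viewed as a higher dimensional relative of
Kato's Swan conductor with differential values \cite{Ka}.

The proof has two main points. First, we do not pull back $\F$ to $V$, since this
is what produces a denominator. We work on the covering $(V\times V)/G$ of
$U\times U$, which is also used in \cite{AS2}, and intersect the components of the
inverse image of the diagonal with one of them. This is an algebraic form of the
Reidemeister trace and is close to the non-commutative traces of \cite{SGA5}; for
the trivial group, it refines the motivic local terms studied by Olsson \cite{Ol}.
It applies to general correspondences (Theorem \ref{thmcorr}). Second, we show
that the resulting classes are computed on a log blow-up by intersecting with the
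{\em total} transform of the diagonal (Proposition \ref{prlog}). The product of
Kato--Saito uses the proper transform, which loses the refinement. Gabber's
alterations of degree prime to a given prime take the place of resolution.

Section 1 collects facts on motives and proves a vanishing statement of K\"unneth
type. Section 2 introduces the refined intersection product, relates it to
characteristic classes and computes it. In Section 3, we define the refined Swan
class, compare it with the class of Kato--Saito and prove the main theorem.
Section 4 treats curves.

\bigskip
\noindent{\bf\Large Notation}
\smallskip

Schemes are separated and of finite type over $k$, and all functors are derived.
We write $\M\tw$ for $\M(d)[2d]$. We say that $\M$ {\em vanishes} on a subscheme if
its $*$-restriction is zero. A {\em pair} $(X,U)$ of dimension $d$ is a scheme $X$
with an open subscheme $U$ that is smooth of pure dimension $d$; we put
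$j\colon U\to X$ and $S=X\setminus U$. Groups are finite and act on schemes on the
right. The centralizer of $\sigma$ in a subgroup $H$ is $Z_H(\sigma)$, and
$Y^\sigma$ is the fixed subscheme of $\sigma$ in $Y$. The residue field of
$\Lambda$ is $\mathbb F$. A smooth sheaf is a locally constant sheaf of free
$\Lambda$-modules of constant finite rank.

\section{Preliminaries on motives and tame coverings}

\subsection{Review on motivic homology}

We use the categories $DM(X)=DM_{\rm cdh}(X,\Z[\frac1p])$ of Cisinski--D\'eglise,
with unit $\one$. We put $\K_X=f^!\one$ for $f\colon X\to{\rm Spec}\,k$ and
$H^n_Z(X,\M)={\rm Hom}(i_*\one,\M[n])$ for a closed immersion $i\colon Z\to X$.
We need the following facts.

\begin{enumerate}
\item[(a)] These categories have the six operations, with localization triangles,
smooth and proper base change and homotopy invariance. We have $\K_U=\one\tw$ if $U$
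is smooth of pure dimension $d$ (\cite{CD} \S5).
\item[(b)] We have $H^0_Z(X,\K_X\langle-i\rangle)=\CH iZ$, compatibly with proper
push-forward. For a morphism of smooth schemes, the pull-back with supports is the
refined Gysin map (\cite{CD} \S8, \cite{Jin} \S3).
\item[(c)] There is a realization functor to the derived category of \'etale
sheaves of $\Lambda$-modules. It commutes with the six operations on constructible
objects and induces the cycle class maps (\cite{CD} \S9).
\end{enumerate}

We denote an object and its realization by the same letter, and the maps induced
on cohomology by $\cl$.

\begin{df}
For a pair $(X,U)$ and a closed subset $Z\subset X$, we put
$$A_Z(X,U)=H^0_Z(X,j_!\K_U),$$
computed in $DM(X)$.
\end{df}

The map $j_!\K_U\to\K_X$ induces a map $A_Z(X,U)\to\CH0Z$.

Let $(X',U')$ be another pair and $\bar g\colon X'\to X$ be a morphism inducing
$g\colon U'\to U$. Put $Z'=\bar g^{-1}(Z)$. If $\bar g$ is proper, the map
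$g_!\K_{U'}\to\K_U$ defines $\bar g_*\colon A_{Z'}(X',U')\to A_Z(X,U)$. If
$U'=\bar g^{-1}(U)$ and the pairs have the same dimension, the equality
$\bar g^*j_!\one=j'_!\one$ defines a map $\bar g^*$ in the other direction. Suppose
that both conditions hold and that $g_*[U']=m[U]$. By (b), the composition
$\one\to g_*\one\to\one$ of the adjunction and the trace is $m$. Hence
\begin{equation}\label{eqdeg}
\bar g_*\bar g^*=m.
\end{equation}
If moreover $g$ is an isomorphism, so are $\bar g_*$ and $\bar g^*$.

\subsection{Tame alterations and toric charts}

\begin{df}
Let $(X,U)$ be a pair of dimension $d$ and $V\to U$ be a $G$-torsor. A {\rm tame
alteration of degree} $m\geq1$ is a proper morphism $\bar g\colon X'\to X$ such that
$X'$ is smooth of pure dimension $d$, $U'=\bar g^{-1}(U)$ is the complement of a
divisor with simple normal crossings, $V\times_UU'$ is tamely ramified along this
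divisor and $g_*[U']=m[U]$.
\end{df}

\begin{lm}\label{lmalt}
The degrees of the tame alterations generate the unit ideal of $\Z[\frac1p]$.
\end{lm}

{\it Proof.}
Fix a prime $\ell_0\ne p$. Gabber's theorem (\cite{IT} Theorem 2.1) says that an
integral scheme with a proper closed subset has a smooth alteration of degree prime
to $\ell_0$ in which the inverse image of the subset is a divisor with simple normal
crossings. Let $P$ be an $\ell_0$-Sylow subgroup of $G$. Over each component of
$U$, choose a component of $V/P$ of degree prime to $\ell_0$ and apply the theorem
to the normalization of $X$ in it. The pull-back of $V$ is induced from a $P$-torsor,
so it is tamely ramified. A disjoint union of suitably many copies of these
alterations has constant degree prime to $\ell_0$.
\qed

Motives do not satisfy \'etale descent, so we need charts for the Zariski topology.
For a lattice $L\subset\mathbb Q^r$, we put $L^+=L\cap\mathbb Q_{\ge0}^r$. We write
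$\chi^a\in k[L]$ for the monomial of $a\in L$ and $\epsilon_i$ for the standard
basis of $\Z^r$.

\begin{lm}\label{lmtoric}
Let $W$ be a smooth scheme, $D\subset W$ be a divisor with simple normal crossings and
$\bar Q$ be the normalization of $W$ in a tamely ramified finite \'etale covering of
$W\setminus D$. Let $y\in\bar Q$ be a closed point and $t_1,\dots,t_r$ be local
equations of the components of $D$ through its image. Then there are a lattice
$\Z^r\subset L\subset\frac1n\Z^r$ and a smooth morphism $\varphi$ from an open
neighborhood of $y$ to ${\rm Spec}\,k[L^+]$ such that the
$\varphi^*\chi^{\epsilon_i}/t_i$ are units.
\end{lm}

{\it Proof.}
By Abhyankar's lemma (\cite{SGA1} XIII, \S5), the strict henselization $R$ of
$O_{\bar Q,y}$ is the ring of invariants of a subgroup of $\mu_n^r$ in
$O_W^{\rm sh}[t_1^{1/n},\dots,t_r^{1/n}]$, for some $n$ prime to $p$. Let $L$ be the
lattice of exponents $a$ such that $t^a$ is invariant. If $(t_i,x_h)$ is a regular
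system of parameters of $W$ at the image of $y$, then $\hat R$ is the completion of
$\bar k[L^+][x_h]$ at the origin.

For $a\in L$, the $\mathbb Q$-divisor $\sum a_i\,{\rm div}\,t_i$ on
${\rm Spec}\,O_{\bar Q,y}$ becomes ${\rm div}\,t^a$ over $R$. By descent, it is a
Cartier divisor, hence principal. Choosing generators for a basis of $L$, we obtain
rational functions $f_a=u_at^a$ on $\bar Q$, where $u\colon L\to R^\times$ is a
homomorphism. Define $\varphi$ by $\varphi^*\chi^a=f_a$. The endomorphism of $\hat R$
given by $t^a\mapsto u_at^a$ and $x_h\mapsto x_h$ is surjective, since these images
generate the maximal ideal. It is therefore an automorphism. Thus $(\varphi,(x_h))$ is
\'etale at $y$ and $\varphi$ is smooth at $y$.
\qed

\subsection{A vanishing statement of K\"unneth type}

Let $a\colon\A^1\times Y\to Y$ be an action of the multiplicative monoid and put
$Y^0=0\cdot Y$. We call $\M\in DM(Y)$ {\em monodromic} if $a^*\M$ and $\p^*\M$ are
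isomorphic on $\Gm\times Y$. By base change, this property is preserved by direct images
and extensions by zero along $\Gm$-equivariant morphisms. The next lemma is the
contraction principle, and its proof is Springer's \cite{Sp}.

\begin{lm}\label{lmcontr}
Let $\M\in DM(Y)$ be monodromic and vanish on $Y^0$.

1. If $\pi\colon Y\to B$ is $\A^1$-invariant, then $\pi_*\M=0$.

2. If $b\colon Y\to B$ is $\A^1$-equivariant, then $b_*\M$ vanishes on $B^0$.
\end{lm}

{\it Proof.}
1. Since $a^*\M$ vanishes on $\{0\}\times Y$, an isomorphism on $\Gm\times Y$ extends to
a map $a^*\M\to\p^*\M$ on $\A^1\times Y$. Put $\varpi=\pi a=\pi\,\p$ and consider
$$\pi_*\M\to\varpi_*a^*\M\to\varpi_*\p^*\M\simeq\pi_*\M.$$
By homotopy invariance, the last isomorphism can be computed by restriction to
$\{1\}\times Y$ or to $\{0\}\times Y$. The first choice shows that the composition is
an automorphism, and the second shows that it is zero.

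2. Let $i\colon B^0\to B$ be the inclusion, $u$ be the complementary open immersion and
$\pi\colon B\to B^0$ be the retraction. By 1, both $\pi_*b_*\M$ and
$\pi_*u_!u^*b_*\M$ are zero. Hence so is $\pi_*i_*i^*b_*\M=i^*b_*\M$.
\qed

Let $(X_1,U_1)$ and $(X_2,U_2)$ be pairs and $V_i\to U_i$ be $G$-torsors. Put
$Q=(V_1\times V_2)/G$, for the diagonal action. It is finite \'etale over
$U_1\times U_2$. Let $\bar Q$ be the normalization of $X_1\times X_2$ in $Q$ and
$Q^+\subset\bar Q$ be the inverse image of $X_1\times U_2$. We put
\begin{equation}\label{eqL}
Q\overset{\kappa}\longrightarrow Q^+\overset{b}\longrightarrow\bar Q,\qquad
\LL=b_*\kappa_!\one .
\end{equation}

\begin{pr}\label{prK}
The object $\LL$ vanishes on the inverse image of $S_1\times X_2$.
\end{pr}

For $G=1$, this is an instance of the K\"unneth formula for motives \cite{JY}.

\medskip
{\it Proof.}
Take tame alterations $X_i'\to X_i$ of degrees $m_i$. They give proper morphisms
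$h\colon Q'\to Q$ and $\bar h\colon\bar Q'\to\bar Q$, and we have
$\bar h_*\LL'=b_*\kappa_!h_*\one$. Multiplication by $m_1m_2$ on $\LL$ therefore factors
through $\bar h_*\LL'$. By proper base change and Lemma \ref{lmalt}, it suffices to
treat $\LL'$. So we may assume that each $X_i$ is smooth, that $S_i$ has simple normal
crossings and that $V_i$ is tamely ramified.

By Lemma \ref{lmtoric} and smooth base change, we may then assume that
$\bar Q={\rm Spec}\,k[L^+]$, that $Q$ is the torus and that $Q^+$ is defined by
$\chi^{\epsilon_i}\ne0$ for $i\in I_2$, for a partition
$\{1,\dots,r\}=I_1\amalg I_2$. For $i\in I_1$, let $\lambda\in\A^1$ multiply $\chi^a$ by
$\lambda^{na_i}$. This action preserves $Q^+$, and $\bar Q^0$ is the zero locus of
$\chi^{\epsilon_i}$. The object $\kappa_!\one$ is monodromic and vanishes on
$(Q^+)^0$. By Lemma \ref{lmcontr}.2, $\LL$ vanishes on the zero locus of
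$\chi^{\epsilon_i}$ for every $i\in I_1$, as required.
\qed

\section{The refined intersection product with the diagonal}

\subsection{Definition and functoriality}

Let $(X,U)$ be a pair of dimension $d$ and $V\to U$ be a $G$-torsor. We apply
(\ref{eqL}) to two copies of these data and write
$$q\colon Q=(V\times V)/G\to U\times U,\qquad \bar q\colon\bar Q\to X\times X.$$
The diagonal of $V$ induces a closed immersion $s\colon U=V/G\to Q$. Let
$\Delta\subset\bar Q$ be the closure of its image. It is finite over $X$ and isomorphic
to $X$ over $U$. By Proposition \ref{prK}, the restriction of $\LL\tw$ to $\Delta$ is the
extension by zero of $\K_U$.

We call a closed subset $C\subset Q$ {\em admissible} if it is closed in $Q^+$. In this
case, its closure $\bar C$ in $\bar Q$ satisfies
\begin{equation}\label{eqext}
H^0_{\bar C}(\bar Q,\LL\tw)=H^0_C(Q^+,\kappa_!\one\tw)=H^0_C(Q,\one\tw)=\CH dC .
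\end{equation}
The same holds for any closed subset of $\bar Q$ that meets $Q^+$ in $C$. Let
$Z_C\subset X$ be the image of $\bar C\cap\Delta$.

\begin{df}\label{dfprod}
Let $C\subset Q$ be admissible, $\Gamma\in CH_d(C)$, and $Z\subset X$ be a closed subset
containing $Z_C$. The {\rm refined intersection product}
$$(\Gamma,\Delta)_!\in A_Z(X,U)$$
is the restriction to $\Delta$ of the class corresponding to $\Gamma$ under
{\rm(\ref{eqext})}.
\end{df}

\begin{lm}\label{lmfun}
1. Let $(X',U')$ be a pair of dimension $d$ and $\bar g\colon X'\to X$ be a morphism with
$\bar g^{-1}(U)=U'$. Let $V'\to U'$ be a $G'$-torsor and $V'\to V$ be a morphism over $g$,
equivariant for a homomorphism $G'\to G$. Let $h\colon Q'\to Q$ be the induced map. Then
$$(h^!\Gamma,\Delta)_!=\bar g^*(\Gamma,\Delta)_! .$$

2. Let $H\subset G$ be a subgroup and $\pi\colon X'\to X$ be the normalization of $X$ in
$U'=V/H$. Regard $V$ as an $H$-torsor over $U'$ and let
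$h\colon Q'=(V\times V)/H\to Q$ be the projection. If $C'\subset Q'$ is admissible and
$\Gamma'\in CH_d(C')$, then
$$(h_*\Gamma',\Delta)_!=\pi_*(\Gamma',\Delta)_!$$
in $A_Z(X,U)$, for every $Z\supset Z_{h(C')}$.
\end{lm}

{\it Proof.}
In both cases, $h$ extends to $\bar h\colon\bar Q'\to\bar Q$. This map sends $\Delta'$ into
$\Delta$, and the inverse images of $Q$ and $Q^+$ are $Q'$ and $Q'^+$.

1. By (\ref{eqext}), the base change map $\bar h^*\LL\to\LL'$ sends the class of $\Gamma$
to that of $h^!\Gamma$. Its restriction to $\Delta'$ is the identity of the extension by
zero of $\one_{U'}$.

2. The trace $h_*\one\to\one$ induces a map $\bar h_*\LL'=b_*\kappa_!h_*\one\to\LL$ that
sends the class of $\Gamma'$ to that of $h_*\Gamma'$. We have $h^{-1}(s(U))=s'(U')$. By
Proposition \ref{prK}, the restriction of this map to $\Delta$ is thus the extension by
zero of the trace for $U'\to U$.
\qed

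\subsection{The refined characteristic class of a correspondence}

Let $M$ be a representation of $G$ on a free $\Lambda$-module of finite rank and
$\F=V\times^GM$ be the associated sheaf. Its sections are written $[v,m]$, with
$[v\sigma,m]=[v,\sigma m]$. Every smooth sheaf has this form. We put
$\HH_0={\cal H}om(\p_2^*\F,\p_1^*\F)$ on $U\times U$ and
$$\overline\HH=R{\cal H}om(\p_2^*j_!\F,\p_1^!j_!\F)=(1\times j)_*(j\times1)_!\HH_0\tw$$
on $X\times X$. Let $\delta\colon X\to X\times X$ be the diagonal.

We recall the constructions of \cite{AS} \S1.2 and Definition 2.1.8. Let
$C\subset U\times U$ be a subscheme that is closed in $X\times U$, with projections
$c_1,c_2$ and closure $\bar C\subset X\times X$. A class $\Gamma\in CH_d(C)$ and a map
$\gamma\colon c_2^*\F\to c_1^*\F$ define a cohomological correspondence
$$u=\cl(\Gamma)\cup\gamma\in H^0_C(U\times U,\HH_0\tw)
=H^0_{\bar C}(X\times X,\overline\HH).$$
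We have $\delta^*\overline\HH=j_!({\cal E}nd(\F)\tw)$, so the trace gives a map
$\delta^*\overline\HH\to j_!\K_U$. The image of $\delta^*u$ is the refined characteristic
class $C_!(j_!\F,\bar C,j_!u)\in H^0_Z(X,j_!\K_U)$, where $Z=\delta^{-1}(\bar C)$. Its
image in $H^0_Z(X,\K_X)$ is the characteristic class $C(j_!\F,\bar C,j_!u)$. For the
identity of $\F$, these classes are $C_!(j_!\F)$ and $C(j_!\F)$.

On $Q$, there is a canonical isomorphism $\theta\colon q^*\p_1^*\F\to q^*\p_2^*\F$. At
the image of $(v_1,v_2)$, it is given by $[v_1,m]\mapsto[v_2,m]$.

\begin{thm}\label{thmcorr}
Write $q^{-1}(C)=\coprod_\alpha C_\alpha$, with $C_\alpha$ open and closed, so that the
locally constant function $\Tr(\gamma\circ\theta)$ has a constant value
$t_\alpha\in\Lambda$ on $C_\alpha$. Let $\Gamma_\alpha$ be the part of $q^*\Gamma$ on
$C_\alpha$. Then
$$C_!(j_!\F,\bar C,j_!u)=\sum_\alpha t_\alpha\cdot\cl\,(\Gamma_\alpha,\Delta)_!$$
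in $H^0_Z(X,j_!\K_U)$.
\end{thm}

{\it Proof.}
The $C_\alpha$ are admissible. The linear form $\phi\mapsto\Tr(\phi\circ\theta)$ on
$q^*\HH_0$ is adjoint to a map $\HH_0\to q_*\Lambda$, which induces
\begin{equation}\label{eqtau}
\overline\HH\longrightarrow(1\times j)_*(j\times1)_!q_*\Lambda\tw=\bar q_*\LL\tw .
\end{equation}
By (\ref{eqext}), the image of $u$ can be computed on $Q$, where it is
$\sum t_\alpha\cl(\Gamma_\alpha)$. Restriction to $\Delta$ gives a map
$\delta^*\bar q_*\LL\tw\to j_!\K_U$. Since $s^*\theta$ is the identity, its composition
with (\ref{eqtau}) agrees on $U$ with the trace $\delta^*\overline\HH\to j_!\K_U$. The
source is an extension by zero, so they agree on $X$. The formula follows.
\qed

\subsection{The refined product and log blow-up}

In this subsection, $X$ is smooth, $S=D_1\cup\dots\cup D_m$ is a divisor with simple normal
crossings and $V$ is tamely ramified. Let $n$ be the prime-to-$p$ part of $|G|$ and $t_i$ be
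a local equation of $D_i$. As in \cite{AS} \S2.2, we blow up all the $D_i\times D_i$ in
$X\times X$ and denote by $(X\times U)'$ the complement of the proper transform of
$X\times S$. It is defined locally in $X\times X\times\A^m$ by the equations
$t_i(x_1)=\lambda_it_i(x_2)$. The log product $(X\times X)^\sim$ is the open subscheme
where all the $\lambda_i$ are invertible.

Let $N$ be the normalization of $(X\times U)'$ in $Q$ and $\beta\colon N\to\bar Q$ be the
canonical map. It is an isomorphism over $Q^+$. Let $\tilde Q\subset N$ be the inverse
image of $(X\times X)^\sim$ and $\tilde Q^{\rm sm}$ be its smooth locus.

Above the diagonal, $\lambda_i$ is independent of the choice of $t_i$. So the total
transform of the diagonal in $(X\times U)'$ is the reduced scheme
$$T=\{(x,\lambda)\in X\times\A^m\mid t_i(x)(\lambda_i-1)=0\text{ for all }i\}.$$
Let $\pi\colon T\to X$ be the projection and $\kappa_T\colon T^\circ\to T$ be the immersion
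of the open subscheme where all the $\lambda_i$ are invertible. The section
$X\times\{1\}$ is the log diagonal. Define $[n]\colon T\to T$ by
$(x,(\lambda_i))\mapsto(x,(\lambda_i^n))$.

\begin{lm}\label{lmT}
1. The pull-back $j_!\one\to\pi_*\kappa_{T!}\one$ is an isomorphism.

2. There is a unique lifting $c\colon T\to N$ of $[n]\colon T\to T\subset(X\times U)'$ that
agrees with $s$ on $U\times\{1\}$ and maps $T^\circ$ into the locus where $\tilde Q$ is
\'etale over $(X\times X)^\sim$. We have $\beta c=\bar s\pi$, where
$\bar s\colon X\to\bar Q$ extends $s$.
\end{lm}

{\it Proof.}
1. For $I\subset\{1,\dots,m\}$, let $D_I^\circ$ be the set of points lying on $D_i$ exactly
for $i\in I$. The scheme $T^\circ$ is stratified by the
$D_I^\circ\times\Gm^I\times\{1\}$. If $i\in I$, apply Lemma \ref{lmcontr}.1 to the scaling
of $\lambda_i$ on $X\times\A^m$ and to the extension by zero of $\one$ from this stratum.
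Its direct image on $X$ is zero. The stratum $I=\emptyset$ contributes $j_!\one$.

2. Two such liftings agree on an open and closed subscheme of $T^\circ$. It contains
$X\times\{1\}$, so it is all of $T^\circ$, whose fibers over $X$ are tori. As $T^\circ$ is
dense in $T$, this proves uniqueness, also after an \'etale base change on $X$. We may
therefore construct $c$ over the members $X_0$ of an \'etale covering of $X$.

By Abhyankar's lemma, we may assume that $X_0$ is a scheme over $k'=k(\mu_n)$ and that $V$
is induced over $U_0=U\times_XX_0$ from the $\mu_n^m$-torsor
$V_n=U_0[w_i]/(w_i^n-t_i)$. The scheme
$$P_0=\{(x_1,x_2,\nu)\in X_0\times_{k'}X_0\times\A^m\mid t_i(x_1)=\nu_i^nt_i(x_2)\}$$
is smooth, and it maps to $(X\times U)'$ by $\lambda_i=\nu_i^n$. Its dense open part above
$U\times U$ is $(V_n\times_{k'}V_n)/\mu_n^m$, where $\nu_i=w_i(v_1)/w_i(v_2)$, and so it
maps to $Q$. By normality, this map extends to $P_0\to N$. We define $c$ as its composition
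with $(x,\lambda)\mapsto(x,x,\lambda)$.

The open subscheme $P_0^\circ$ where the $\nu_i$ are invertible is \'etale over
$(X\times X)^\sim$. The section it defines of the finite normal $P_0^\circ$-scheme
$\tilde Q\times_{(X\times X)^\sim}P_0^\circ$ is open and closed. Hence
$P_0^\circ\to\tilde Q$ is \'etale, with image in the \'etale locus.

Finally, $\beta c$ maps each geometric fiber of $\pi$, an affine space, to a fiber of the
finite map $\bar q$. So $\beta c$ and $\bar s\pi$ agree on geometric points, and they are
equal because $T$ is reduced.
\qed

Following \cite{AS} Definition 2.2.1, we call a closed subset $C\subset Q$
{\em non-expanding} if its closure $\tilde C$ in $N$ is contained in $\tilde Q$. It is then
admissible. Let $\Gamma$ be a $d$-cycle on $C$ and $\tilde\Gamma$ be its closure in
$\tilde Q^{\rm sm}$. We can pull back the class $[\tilde\Gamma]$ to $T^\circ$ by $c$. Since
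$c^{-1}(\tilde C)$ is closed in $T$ and lies above $Z_C$, we obtain an element
$c^*[\tilde\Gamma]\in A_{Z_C}(X,U)$ through
$$H^0_{c^{-1}(\tilde C)}(T^\circ,\one\tw)\longrightarrow
H^0_{\pi^{-1}(Z_C)}(T,\kappa_{T!}\one\tw)=A_{Z_C}(X,U).$$

\begin{pr}\label{prlog}
If $C$ is non-expanding, we have $(\Gamma,\Delta)_!=c^*[\tilde\Gamma]$. The image of this
class in $\CH0{Z_C}$ is the intersection product in $\tilde Q^{\rm sm}$ of $\tilde\Gamma$
with the log diagonal $c(X\times\{1\})$.
\end{pr}

{\it Proof.}
Let $w\colon\tilde Q^{\rm sm}\to\tilde Q$ and $\tilde\kappa\colon\tilde Q\to N$ be the
immersions and put $\M=\tilde\kappa_!w_*\one$. We claim that $\beta_*\M$ vanishes on
$\bar s(S)$.

Apply Lemma \ref{lmtoric} at a closed point $\bar s(x)$, where $x$ lies on $r\geq1$
components of $S$. We obtain a lattice $L\subset\frac1{n'}(\Z^r\times\Z^r)$, where the
basis vectors $\epsilon_i$ and $\epsilon_i'$ correspond to $t_i(x_1)$ and $t_i(x_2)$ up to
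units. The scheme $N$ is obtained from $\bar Q$ by adjoining the $t_i(x_1)/t_i(x_2)$ and
normalizing. This is insensitive to units and commutes with smooth base change. So we may
assume that $\bar Q={\rm Spec}\,k[L^+]$, that
$$N={\rm Spec}\,k\bigl[\{(a,a')\in L\mid a_i\ge0,\ a_i+a_i'\ge0\text{ for all }i\}\bigr],$$
and that $\tilde Q$ is the locus where all the $\chi^{\epsilon_i-\epsilon_i'}$ are
invertible. Let $\lambda\in\A^1$ multiply $\chi^{(a,a')}$ by $\lambda^{n'a_1}$. This defines
actions on $N$ and $\bar Q$. The subschemes $\tilde Q$ and $\tilde Q^{\rm sm}$ are stable
under $\Gm$, and $\tilde Q$ does not meet $N^0$. By Lemma \ref{lmcontr}.2, $\beta_*\M$
vanishes where $\chi^{\epsilon_1}=0$. The same holds for each $\chi^{\epsilon_i}$, which
proves the claim.

As $\tilde C$ is closed in $N$ and contained in $\tilde Q$, the class $[\tilde\Gamma]$ lies
in $H^0_{\tilde C}(N,\M\tw)$. It gives a class
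$\xi\in H^0_{\bar C}(\bar Q,\beta_*\M\tw)$. The restriction of $\beta_*\M$ to $Q^+$ is
$\kappa_!\one$, whence a map $\beta_*\M\to\LL$. It sends $\xi$ to the class of $\Gamma$, by
(\ref{eqext}). On the other hand, $c^*\M=\kappa_{T!}\one$ by Lemma \ref{lmT}.2. We thus have
two maps
$$\bar s^*\beta_*\M\to\bar s^*\LL=j_!\one,\qquad
\bar s^*\beta_*\M\to\pi_*c^*\M=j_!\one,$$
which send $\bar s^*\xi$ to $(\Gamma,\Delta)_!$ and to $c^*[\tilde\Gamma]$ respectively.
Both are the identity on $U$. By the claim, they are equal.

The restriction $\pi_*\kappa_{T!}\one\to\one_X$ to $X\times\{1\}$ is the canonical map
$j_!\one\to\one$. This gives the second assertion.
\qed

\subsection{An excision formula}

In this subsection, $(X,U)$ is an arbitrary pair and the torsor is trivial, with $G=1$. Let
$\sigma$ be an automorphism of $X$ that preserves $U$. For a $\sigma$-stable subscheme
$B\subset U$, let $\Gamma_B$ be the graph of $\sigma$ on $B$. The following argument adapts
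Varshavsky's proof of the additivity of local terms \cite{Va}; see also \cite{JY}.

\begin{pr}\label{prexc}
Let $B\subset U$ be a $\sigma$-stable smooth closed subscheme of pure dimension and put
$O=U\setminus B$. Then
$$(\Gamma_U,\Delta)_!=(\Gamma_O,\Delta)_!+(\Gamma_B,\Delta)_!$$
in $A_{X^\sigma}(X,U)$, where the terms on the right are pushed forward from $(X,O)$ and
$(\bar B,B)$.
\end{pr}

{\it Proof.}
Call $\G\in DM(U\times U)$ good if $(1\times j)_*(j\times1)_!\G$ vanishes on $S\times X$.
Good objects form a triangulated subcategory. For them, the construction of Definition
\ref{dfprod} gives a functorial map
\begin{equation}\label{eqgood}
H^0_{\Gamma_U}(U\times U,\G)\to H^0_{X^\sigma}(X,j_!\delta^*\G).
\end{equation}
For $A,A'\in\{U,O,B\}$, with immersions $i_A,i_{A'}$ into $U$, put
$$\G_{A,A'}=(1\times i_{A'})_*(i_A\times1)_!\p_2^*\K_{A'}.$$
By Proposition \ref{prK}, the object defined by the same formula on $X\times X$ vanishes
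outside $A\times X$. Hence $\G_{A,A'}$ is good and $\delta^*\G_{A,A}=i_{A!}\K_A$. For
$\G=\G_{A,A}$, the map (\ref{eqgood}) sends $[\Gamma_A]$ to $(\Gamma_A,\Delta)_!$.

Complete the restriction map to a triangle
${\cal E}\overset e\to\G_{U,U}\to\G_{B,O}\to$. Then $\cal E$ is good. Since $\Gamma_U$ does
not meet $B\times O$, the class $[\Gamma_U]$ lifts uniquely to
$\xi\in H^0_{\Gamma_U}(U\times U,{\cal E})$. The localization triangles identify $\cal E$
with $\G_{O,O}$ on the open subscheme $U\times O$, and with $\G_{B,B}$ on the closed
subscheme $B\times U$. By adjunction, we get maps $e_O\colon{\cal E}\to\G_{O,O}$ and
$e_B\colon{\cal E}\to\G_{B,B}$. Clearly $e_O\xi=[\Gamma_O]$. We have $e_B\xi=[\Gamma_B]$
because $\Gamma_U$ meets $B\times U$ transversally along $\Gamma_B$.

It remains to show that $\delta^*e$ is the composition of
$$\delta^*{\cal E}\xrightarrow{(\delta^*e_O,\,\delta^*e_B)}
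i_{O!}\K_O\oplus i_{B!}\K_B\longrightarrow\K_U.$$
The first arrow is an isomorphism, as one checks on $O$ and on $B$, so we may compare the two
maps on each summand. On the first one, they are determined by their restrictions to $O$,
which agree. For the second one, the canonical map $\G_{U,B}\to\G_{U,U}$ lifts uniquely to
$\varepsilon\colon\G_{U,B}\to{\cal E}$. We have $e_O\varepsilon=0$, and $e_B\varepsilon$ is
the restriction to $B\times U$. Thus $\delta^*\varepsilon$ is the inclusion of the second
summand, and $\delta^*(e\varepsilon)$ is the canonical map $i_{B!}\K_B\to\K_U$.
\qed

\section{Refined characteristic class and refined Swan class}

\subsection{The refined Swan class}

Let $(X,U)$ be a pair of dimension $d$, $f\colon V\to U$ be a $G$-torsor and
$\bar f\colon Y\to X$ be the normalization of $X$ in $V$. For a subgroup $H\subset G$, we
regard $V$ as an $H$-torsor on the pair $(Y/H,V/H)$. The schemes $Q$ and $\bar Q$ for this
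torsor are $(V\times V)/H$ and $(Y\times Y)/H$.

For $\sigma\in G$, let $\Gamma_{\sigma,H}\subset(V\times V)/H$ be the image of the graph
$\Gamma_\sigma=\{(v,v\sigma)\}$. It depends only on the $H$-conjugacy class of $\sigma$ and
is isomorphic to $V/Z_H(\sigma)$. It is finite over $V/H$ by the second projection, hence
admissible. For $C=\Gamma_{\sigma,H}$, the set $Z_C$ is the image $Z_\sigma$ of $Y^\sigma$
in $Y/H$. We put
$$e_H(\sigma)=(\Gamma_{\sigma,H},\Delta)_!\in A_{Z_\sigma}(Y/H,V/H)$$
and denote its image in $\CH0{Z_\sigma}$ by $\bar e_H(\sigma)$. If $\sigma\ne1$, then
$Z_\sigma$ lies above $S$. We keep the same notation for the images of these classes in groups
with larger supports.

For $H'\subset H$ and $\pi\colon Y/H'\to Y/H$, Lemma \ref{lmfun}.2 gives
\begin{equation}\label{eqind}
\pi_*e_{H'}(\sigma)=[Z_H(\sigma):Z_{H'}(\sigma)]\cdot e_H(\sigma).
\end{equation}
Let $V'\to V$ be a morphism of torsors over $U$, equivariant for
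$\phi\colon G'\to G$. Put $H'=\phi^{-1}(H)$ and assume that $\phi$ is surjective or that
$H=G$, so that $V'/H'=V/H$. Then Lemma \ref{lmfun}.1 gives
\begin{equation}\label{eqinf}
e_H(\sigma)=\sum_\tau e_{H'}(\tau),
\end{equation}
where the sum is over the $H'$-conjugacy classes of those $\tau\in G'$ for which
$\phi(\tau)$ is $H$-conjugate to $\sigma$.

\begin{df}\label{dfSw}
Let $\F=V\times^GM$ be a smooth sheaf of rank $r$. Its {\rm refined Swan class} is
$$\Sw_!(\F)=\sum_{[\sigma]\ne1}e_G(\sigma)\otimes\bigl(r-\Tr(\sigma\colon M)\bigr)
\in A_S(X,U)\otimes\Lambda,$$
where the sum is over the non-trivial conjugacy classes of $G$.
\end{df}

The class depends only on $\F$. Indeed, $V$ maps to the $GL_r(\Lambda)$-torsor of bases of
$\F$, and we can apply (\ref{eqinf}).

The classes $e_H(\sigma)$ are computed as follows. Let $\bar g\colon X'\to Y/H$ be a tame
alteration of degree $m$ for the $H$-torsor $V$, such that $X'\to X$ factors through the
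blow-up of $X$ along $S$. Let $h\colon Q'\to(V\times V)/H$ be the induced map. The set
$h^{-1}(\Gamma_{\sigma,H})$ lies above $U'\times_UU'$. Since $U$ is the complement of a
Cartier divisor in the blow-up, $U'\times_UU'$ is non-expanding by \cite{AS} Lemma 2.2.2.
Hence so is $h^{-1}(\Gamma_{\sigma,H})$. If $\Gamma$ is a cycle on this set representing
$h^!\Gamma_{\sigma,H}$, then (\ref{eqdeg}), Lemma \ref{lmfun}.1 and Proposition \ref{prlog}
give
\begin{equation}\label{eqexpl}
m\cdot e_H(\sigma)=\bar g_*c^*[\tilde\Gamma].
\end{equation}
By Lemma \ref{lmalt}, these equalities determine $e_H(\sigma)$.

Suppose that $V$ is connected. For $H=1$ and $\sigma\ne1$, Kato and Saito define the Swan
character class $s_{V/U}(\sigma)$ as $-\frac1m\bar g_*$ of the intersection product of
$\tilde\Gamma$ with the log diagonal (see \cite{AS} \S3.2). By the second assertion of
Proposition \ref{prlog}, we obtain
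\begin{equation}\label{eqKS}
\bar e_1(\sigma)=-s_{V/U}(\sigma)\quad\text{in }CH_0(Y\setminus V)\otimes\mathbb Q .
\end{equation}

\subsection{The image in the Chow group}

Only the wild ramification survives in the Chow group. The next proposition is an integral
form of a lemma of Kato and Saito (\cite{AS} Lemma 3.2.1.2), and the use of eigenfunctions in
the proof comes from their work.

\begin{pr}\label{prvan}
If the order of $\sigma$ is not a power of $p$, then $\bar e_H(\sigma)=0$.
\end{pr}

{\it Proof.}
Let $J_\tau\subset O_Y$ be the ideal of $Y^\tau$. Let $Y_1\to Y$ be the blow-up of the product
of the $J_\tau$, $\tau\ne1$, and the inverse image of the ideal of $S$. It is $G$-equivariant
and is an isomorphism over $V$. In (\ref{eqexpl}), take for $X'$ a tame alteration of $Y_1/H$.
By Lemma \ref{lmalt} and Proposition \ref{prlog}, it suffices to show that the closure of
$h^{-1}(\Gamma_{\sigma,H})$ does not meet the log diagonal. We check this over $\bar k$.

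Suppose that they meet. We use the charts in the proof of Lemma \ref{lmT} for $X'$, and put
$X_n=X_0[w_i]/(w_i^n-t_i)$. This scheme is smooth, so the map $V_n\to V$ extends to
$\psi\colon X_n\to Y_1$. The map from the log product $(X_n\times X_n)^\sim$ to $P_0^\circ$
is finite flat, and $P_0^\circ\to\tilde Q'$ is \'etale. Their composition is therefore open.
For a suitable chart, some closed point $z=(x,x,1)$ of the log diagonal of $X_n$ thus lies in
the closure of the inverse image of $\Gamma_{\sigma,H}$. After conjugating $\sigma$ by an
element of $H$, we find an integral closed subscheme $W\ni z$ of $(X_n\times X_n)^\sim$ that
meets $V_n\times V_n$ and on which $\psi\p_2=\sigma\psi\p_1$. In particular, $\sigma$ fixes
$y=\psi(x)$.

Let $\Sigma$ be the $\sigma$-stable set of elements of $O_{Y_1,y}$ that are invertible on the
inverse image of $V$. For $a\in\Sigma$, the function $\psi^*a$ is a unit times a monomial in
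the $w_i$. Hence $\p_2^*\psi^*a/\p_1^*\psi^*a$ is regular at $z$, with value $1$. This means
that the pull-back of $\sigma^*a/a$ to $W$ by $\psi\p_1$ lies in $1+\mathfrak m_{W,z}$. By
iteration, the same holds for $\tau^*a/a$, for every power $\tau$ of $\sigma$.

Choose a power $\tau\ne1$ of order prime to $p$. At the image of $y$ in $Y$, the ideal
$J_\tau$ is generated by eigenfunctions of $\tau$ with eigenvalues different from $1$. As
$J_\tau O_{Y_1,y}$ is invertible, it is generated by one of them, say $a$, and $a\in\Sigma$.
Then $\tau^*a/a$ is a constant different from $1$, a contradiction.
\qed

To replace the naive Swan class by the Swan class, we prove one more property. As in the
proofs of independence of $\ell$ in \cite{IZ}, we use equivariant alterations and induction
on the dimension. We need two results.

\begin{enumerate}
\item[(dJ)] Let a finite group $A$ act faithfully on an integral scheme $Y$. There are a smooth
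connected quasi-projective scheme $Y'$ with a faithful action of a finite group $G'$, a
surjection $G'\to A$ with kernel $H'$, and an equivariant alteration $Y'\to Y$ such that
$k(Y')^{H'}$ is purely inseparable over $k(Y)$ (\cite{dJ} 5.13 and 5.15, with Chow's lemma).
\item[(BR)] A variety with tame quotient singularities over a perfect field has a resolution
by blow-ups that is functorial for smooth morphisms, in particular for automorphisms
(\cite{BR} Theorem E).
\end{enumerate}

\begin{pr}\label{prrat}
If the order of $\sigma$ is a power of $p$ and $a$ is an integer prime to $p$, then
$\bar e_H(\sigma^a)=\bar e_H(\sigma)$.
\end{pr}

{\it Proof.}
Consider any scheme $Y$ with an automorphism $\sigma$ of $p$-power order, and a stable smooth
subscheme $W\subset Y$ of pure dimension. Let $L(\sigma,W)\in\CH0{Y^\sigma}$ be the image of
the class $(\Gamma_W,\Delta)_!$ of the pair $(\bar W,W)$. We have $Y^{\sigma^a}=Y^\sigma$ as
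schemes. We say that $W$ satisfies $(*)$ if $L(\sigma^a,W)=L(\sigma,W)$ for all $a$ prime
to $p$.

In the situation of the proposition, let $P\subset Z_H(\sigma)$ be a subgroup of order prime
to $p$. Apply (\ref{eqinf}) to $\langle\sigma\rangle\times P\to\langle\sigma\rangle$. It
expresses $L(\sigma,V/P)$ as the sum of the $\bar e_P(\sigma\rho)$ over the conjugacy classes
of $\rho\in P$. Only $\rho=1$ contributes, by Proposition \ref{prvan}. So (\ref{eqind}) gives
\begin{equation}\label{eqP}
[Z_H(\sigma):P]\cdot\bar e_H(\sigma)=\pi_*L(\sigma,V/P),
\end{equation}
and likewise for $\sigma^a$. By Sylow's theorem, these indices generate the unit ideal of
$\Z[\frac1p]$. Thus the proposition holds for $\sigma$ if every $V/P$ satisfies $(*)$.

We prove $(*)$ in general by induction on $\dim W$. We start with three remarks.

(i) If $W=Y$, then $L(\sigma,Y)$ is the usual intersection product of the graph with the
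diagonal. It equals $\{c(T_Y)\cap s(Y^\sigma,Y)\}_0$ by \cite{Fu} Proposition 6.1, so $(*)$
holds.

(ii) Let $O\subset W$ be a dense stable open subscheme. Stratify $W\setminus O$ by stable
smooth subschemes of pure dimension. Proposition \ref{prexc} and the induction hypothesis
show that $W$ satisfies $(*)$ if and only if $O$ does.

(iii) Let $\bar g\colon Y'\to Y$ be proper and equivariant. Suppose that it induces a finite
radicial surjection $g\colon W'\to W$ of constant degree $m$, with $W'$ smooth. Then
$(g\times g)^!\Gamma_W=m\Gamma_{W'}$ and $m$ is a power of $p$. By Lemma \ref{lmfun}.1 and
(\ref{eqdeg}), we have $\bar g_*L(\sigma,W')=L(\sigma,W)$. So $(*)$ for $W'$ implies $(*)$
for $W$.

By (iii), we may assume that $Y$ is normal and $W$ is dense. Components that are not stable
under $\sigma$ contain no fixed point and contribute nothing, so we may assume that $Y$ is
connected. Apply (dJ) to $A=\langle\sigma\rangle$ and let $W'\subset Y'$ be the inverse image
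of $W$. By (ii), we may assume that $G'$ acts freely on $W'$ and that $W'/H'\to W$ is finite
and radicial. By (iii), we may assume that $Y=Y'/H'$ and $W=W'/H'$. Now (\ref{eqinf}) gives
$$L(\sigma,W)=\sum_\tau\bar e_{H'}(\tau),$$
where $\tau$ runs over the $H'$-conjugacy classes of lifts of $\sigma$. Changing $a$ modulo the
order of $\sigma$, we may assume that $a$ is prime to $|G'|$. Then $\tau\mapsto\tau^a$ is a
bijection onto the classes of lifts of $\sigma^a$. By Proposition \ref{prvan} and
(\ref{eqP}), it suffices to prove $(*)$ for $\tau$ acting on $W'/P\subset Y'/P$, where $\tau$
has $p$-power order and $P\subset Z_{H'}(\tau)$ has order prime to $p$. By (BR), $Y'/P$ has a
$\tau$-equivariant resolution $Y''$. By (ii) and (iii), it suffices to prove $(*)$ for $Y''$
itself, which is (i).
\qed

Let $\F=V\times^GM$ have rank $r$, and put $\overline M=M\otimes_\Lambda\mathbb F$ and
$\overline\F=\F\otimes_\Lambda\mathbb F$. The Brauer trace
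$\Tr^{Br}(\sigma\colon\overline M)\in W(\mathbb F)$ is the sum of the Teichm\"uller lifts of the
eigenvalues of $\sigma$. If $\sigma$ has $p$-power order, it lies in
$\Z[\mu_{p^\infty}]\subset W(\bar{\mathbb F})$, and its image in $\Lambda$ is
$\Tr(\sigma\colon M)$. We put
\begin{equation}\label{eqSw}
\Sw(\F)=\sum_{[\sigma]}\bar e_G(\sigma)\otimes\bigl(r-\Tr^{Br}(\sigma\colon\overline M)\bigr)
\in\CH0S\otimes\Z[\mu_{p^\infty}],
\end{equation}
where the sum is over the non-trivial conjugacy classes of $p$-power order.

\begin{cor}\label{corSw}
1. The class $\Sw(\F)$ depends only on $\overline\F$ and lies in $\CH0S$.

2. The image of $\Sw_!(\F)$ in $CH_0(S)\otimes\Lambda$ is $\Sw(\F)\otimes1$.

3. The image of $\Sw(\F)$ in $CH_0(S)\otimes\mathbb Q$ is equal to both the naive Swan class and
the Swan class of Kato--Saito.
\end{cor}

{\it Proof.}
1. The first assertion follows from (\ref{eqinf}), applied to the map from $V$ to the torsor of
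bases of $\overline\F$, and from Proposition \ref{prvan}. For the second, group together in
(\ref{eqSw}) the conjugacy classes of the $\sigma^a$ with $a$ prime to $p$. They have the same
$\bar e_G$, by Proposition \ref{prrat}. The sum of their Brauer traces is a Galois invariant
algebraic integer, hence an integer.

2. This follows from Proposition \ref{prvan} and the same grouping.

3. We may assume that $U$ and $V$ are connected. The naive Swan class is
$\frac1{|G|}\sum\bar f_*s_{V/U}(\sigma)\Tr^{Br}(\sigma\colon\overline M)$, summed over the
elements of $p$-power order, where $s_{V/U}(1)=-\sum_{\sigma\ne1}s_{V/U}(\sigma)$. For
$\sigma\neq1$, we have $\bar f_*s_{V/U}(\sigma)=-|Z_G(\sigma)|\,\bar e_G(\sigma)$ by
(\ref{eqKS}) and (\ref{eqind}). So the naive class is the image of (\ref{eqSw}). The Swan class
is defined by averaging it over the Galois action on the coefficients, which changes nothing
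by 1.
\qed

\subsection{The refined characteristic class and the refined Swan class}

We recall the localization of \cite{AS} \S5. For a complex $\M$ of \'etale sheaves on
$X\times X$, put
$$\Phi\M={\rm Cone}(\delta^*\M\otimes\delta^!\Lambda\to\delta^!\M).$$
The cone is formed functorially, as in \cite{AS} \S5.1, where it is written $\Delta_\delta\M$,
or as in \cite{YZ} \S4. The complex $\Phi\overline\HH$ is acyclic on $U$. The class
$C^0_{S!}(j_!\F)$ is the image of the identity under
$$H^0(X,\delta^!\overline\HH)\to H^0(X,\Phi\overline\HH)=H^0_S(X,\Phi\overline\HH)
\to H^0_S(X,\Phi\delta_*j_!\K_U),$$
where the last arrow is induced by the trace $\overline\HH\to\delta_*j_!\K_U$. There is a
triangle $j_!\Lambda\to j_!\K_U\to\Phi\delta_*j_!\K_U\to$, and $H^0_S(X,j_!\Lambda)=0$. Hence
$H^0_S(X,j_!\K_U)$ is a subgroup of $H^0_S(X,\Phi\delta_*j_!\K_U)$. None of this requires $X$
to be smooth. We put
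$$C_{S!}(\F)=C^0_{S!}(j_!\F)-r\cdot C^0_{S!}(j_!\Lambda).$$
If $X$ is smooth and $U$ is dense, it lies in the subgroup by \cite{AS} Lemma 5.2.4, and its
image in $H^0_S(X,\K_X)$ is the difference $C^0_S(j_!\F)-rC^0_S(j_!\Lambda)$ of the localized
characteristic classes.

\begin{thm}\label{main}
Let $X$ be a scheme over a perfect field, $j\colon U\to X$ be the immersion of a smooth open
subscheme of pure dimension and $S=X\setminus U$. Let $\F$ be a smooth sheaf of free
$\Lambda$-modules of rank $r$ on $U$.

1. The class $C_{S!}(\F)$ lies in $H^0_S(X,j_!\K_U)$, and we have
\begin{align}
C_{S!}(\F)&=-\cl\ \Sw_!(\F)&&\text{in }H^0_S(X,j_!\K_U),\label{eqm1}\\
C_!(j_!\F)&=r\cdot C_!(j_!\Lambda)-\cl\ \Sw_!(\F)&&\text{in }H^0(X,j_!\K_U).\label{eqm2}
\end{align}

2. The image of $C_{S!}(\F)$ in $H^0_S(X,\K_X)$ is $-\cl\ \Sw(\F)$, and we have
$$C(j_!\F)=r\cdot C(j_!\Lambda)-\cl\ \Sw(\F)\quad\text{in }H^0(X,\K_X).$$

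3. Let $f\colon V\to U$ be a connected Galois covering of group $G$ trivializing
$\overline\F$, let $\overline M$ be the corresponding representation, and let
$j_V\colon V\to Y$ be the immersion into the normalization of $X$. For $\sigma\ne1$, regard the
canonical map $\sigma^*\colon\sigma^*f^*\F\to f^*\F$ as a cohomological correspondence on
$\Gamma_\sigma$. Then
$$C(j_{V!}f^*\F,\overline{\Gamma_\sigma},\sigma^*)=
\Tr^{Br}(\sigma\colon\overline M)\cdot\cl\ \bar e_1(\sigma)\quad\text{in }H^0_{Y^\sigma}(Y,\K_Y).$$
\end{thm}

{\it Proof.}
1. Write $\F=V\times^GM$. The inverse image in $Q$ of the diagonal of $U$ is the disjoint union
of the $\Gamma_{\sigma,G}$, over the conjugacy classes of $G$. At $(v,v\sigma)$, the map $\theta$
sends $[v,m]$ to $[v\sigma,m]=[v,\sigma m]$, so its trace is $\Tr(\sigma\colon M)$. Theorem
\ref{thmcorr}, applied to $\F$ and to $\Lambda$, gives
$$C_!(j_!\F)=\sum_{[\sigma]}\Tr(\sigma\colon M)\,\cl\ e_G(\sigma),\qquad
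C_!(j_!\Lambda)=\sum_{[\sigma]}\cl\ e_G(\sigma).$$
In $C_!(j_!\F)-rC_!(j_!\Lambda)$, the term $\sigma=1$ cancels. This proves (\ref{eqm2}).

For (\ref{eqm1}), we carry out the same cancellation with supports. Let
$\iota\colon\Omega\to\bar Q$ be the base change of $\delta$ and $\omega\colon\Omega\to X$ be the
projection. For a complex $\M$ on $\bar Q$, put
$$\Phi'\M={\rm Cone}(\iota^*\M\otimes\omega^*\delta^!\Lambda\to\iota^!\M).$$
Since $\bar q$ is finite, base change and the projection formula identify
$\omega_*\iota^!\M\to\omega_*\Phi'\M$ with $\delta^!\bar q_*\M\to\Phi\bar q_*\M$. Put
$\M=\LL\tw$. Let $\cal N$ be its restriction to $\Delta$, regarded as a complex on $\bar Q$, so
that $\bar q_*{\cal N}=\delta_*j_!\K_U$. As $q$ is \'etale, $\Phi'\M$ is acyclic above $U$. We
obtain a map
$$\Theta\colon H^0(\Omega,\iota^!\M)\to H^0(\Omega,\Phi'\M)
=H^0_{\omega^{-1}(S)}(\Omega,\Phi'\M)\to H^0_S(X,\Phi\delta_*j_!\K_U).$$
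By the proof of Theorem \ref{thmcorr}, the trace factors as
$\overline\HH\to\bar q_*\M\to\bar q_*{\cal N}$, and the first arrow sends the identity to
$\sum\Tr(\sigma\colon M)\cl(\Gamma_{\sigma,G})$. By the functoriality of $\Phi$, we get
$C_{S!}(\F)=\Theta(\xi)$ for
$$\xi=\sum_{[\sigma]\ne1}\bigl(\Tr(\sigma\colon M)-r\bigr)\cl(\Gamma_{\sigma,G}).$$
By (\ref{eqext}), $\xi$ is a class with support in the closed subset
$\Omega_1=\Omega\setminus s(U)$. Consider the commutative diagram
$$\begin{CD}
H^0_{\Omega_1}(\Omega,\iota^!\M)@>>>H^0_{\Omega_1}(\Omega,\iota^!{\cal N})
@=H^0_S(X,j_!\K_U)\\
@VVV@VVV@VVV\\
H^0_{\Omega_1}(\Omega,\Phi'\M)@>>>H^0_{\Omega_1}(\Omega,\Phi'{\cal N})
@=H^0_S(X,\Phi\delta_*j_!\K_U).
\end{CD}$$
The equalities hold because $\cal N$ is supported on $\Delta$ and
$\Omega_1\cap\Delta=\omega^{-1}(S)\cap\Delta$. The lower left group is $H^0(\Omega,\Phi'\M)$,
since $\Omega_1\supset\omega^{-1}(S)$. So the path through it sends $\xi$ to $\Theta(\xi)$. The
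upper row sends $\xi$ to $-\cl\ \Sw_!(\F)$, by Definitions \ref{dfprod} and \ref{dfSw}. This
proves (\ref{eqm1}).

2. This follows from 1 and Corollary \ref{corSw}.2.

3. Choose a connected Galois covering $V'\to U$ of group $G'$ that dominates $V$ and
trivializes $\F$. Write $\F=V'\times^{G'}M$ and let $H'$ be the kernel of $G'\to G$. Apply
Theorem \ref{thmcorr} to the $H'$-torsor $V'\to V$. The left hand side becomes
$\sum_\tau\Tr(\tau\colon M)\,\cl\ \bar e_{H'}(\tau)$, summed over the $H'$-conjugacy classes of
lifts $\tau$ of $\sigma$. By Proposition \ref{prvan}, only those of $p$-power order contribute.
For them, $\Tr(\tau\colon M)$ is the image of $\Tr^{Br}(\sigma\colon\overline M)$. We conclude by
(\ref{eqinf}).
\qed

Let $E$ be a finite extension of $\mathbb Q_\ell$, with ring of integers $O_E$ and maximal ideal
$\mathfrak l$. As in \cite{AS} \S3, the characteristic classes of an $O_E$-sheaf are the
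compatible systems of the classes of its reductions modulo $\mathfrak l^n$. Those of an
$E$-sheaf are obtained from a lattice by inverting $\ell$.

\begin{cor}\label{corE}
For every smooth sheaf $\F$ of free $O_E$-modules of rank $r$ on $U$, we have
$$C(j_!\F)=r\cdot C(j_!O_E)-\cl\ \Sw(\overline\F),$$
and the localized difference is $-\cl\ \Sw(\overline\F)$ in the cohomology with support in $S$.
The same holds for every smooth $E$-sheaf, with the Swan class of Kato--Saito.
\end{cor}

{\it Proof.}
Apply Theorem \ref{main}.2 to $\F/\mathfrak l^n$. By Corollary \ref{corSw}.1, the Swan class does
not depend on $n$. For $E$-sheaves, use Corollary \ref{corSw}.3.
\qed

\section{The refined Swan class on a curve}

\subsection{An explicit formula}

Let $X$ be a smooth connected curve, $U$ be a dense open subscheme and $x\in S$. We write
$K_x$ for the local field at $x$. The group $A_S(X,U)$ is the direct sum of the $A_x(X,U)$.
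A non-zero rational function $a$ gives a class in $H^1(-,\one(1))$ of a punctured neighborhood of
$x$. Let $\{a\}\in A_x(X,U)$ be its boundary, with the sign for which its image in the Chow group
is ${\rm ord}_x(a)[x]$. The localization sequence over $O_{X,x}$ gives an isomorphism
$$\{\ \}\colon\bigl(K_x^\times/(1+\mathfrak m_x)\bigr)[\tfrac1p]\longrightarrow A_x(X,U).$$
Indeed, on this local ring, $j_!\one(1)$ has $H^1=(1+\mathfrak m_x)[\frac1p]$ and $H^2=0$. The
push-forward along a covering is the norm.

\begin{pr}\label{prcurve}
Let $V\to U$ be a $G$-torsor and $Y$ be the normalization of $X$ in $V$. For $y\in Y$ above $x$,
let $K_y$ be the local field, $t_y$ be a uniformizer and $I_y\subset G$ be the inertia group.

1. For $\sigma\in I_y\setminus\{1\}$, the component of $e_1(\sigma)$ at $y$ is
$\{1-\sigma^*t_y/t_y\}$.

2. If $\F=V\times^GM$ has rank $r$, the component of $|G|\cdot\Sw_!(\F)$ at $x$ is
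$$\sum_{y\mapsto x}\ \sum_{\sigma\in I_y\setminus\{1\}}
\Bigl\{N_{K_y/K_x}\Bigl(1-\frac{\sigma^*t_y}{t_y}\Bigr)\Bigr\}\otimes
\bigl(r-\Tr(\sigma\colon M)\bigr).$$
\end{pr}

{\it Proof.}
1. We apply Proposition \ref{prlog} near $y$, with the trivial torsor. The closure of
$\Gamma_\sigma$ has the equation $\phi=1-\lambda\cdot\p_1^*(\sigma^*t_y/t_y)$, and $\phi=1$
where $\lambda=0$. In the cohomology of $\A^1$ relative to the point $1$, the class of the origin
is the boundary of the coordinate. Pull this back by $\phi|_T$. It shows that
$c^*[\tilde\Gamma_\sigma]$ is the boundary of the restriction of $\phi$ to the complement of
$\pi^{-1}(y)$. There we have $\lambda=1$ and $\phi=1-\sigma^*t_y/t_y$.

2. This follows from 1 and (\ref{eqind}).
\qed

Taking valuations, we recover the classical formula for the Swan conductor.

\subsection{Two examples}

Let $\Lambda$ be a field, $X=\A^1={\rm Spec}\,k[t]$, $U=\Gm$ and $x=0$. By Kummer theory, $\cl$
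identifies $A_x(X,U)\otimes\Lambda$ with
$H^0_x(X,j_!\K_U)=(k^\times\times t^\Z)\otimes\Lambda$.

First, let $V$ be the covering $w^n=t$, where $k$ contains $n$ distinct $n$-th roots of unity and
$G=\mu_n$. In the coordinates of the proof of Lemma \ref{lmT}, the closure of
$\Gamma_{\zeta,G}$ has the equation $1-\zeta\nu$. The argument of Proposition \ref{prcurve}.1
gives $e_G(\zeta)=\{1-\zeta\}$. For the tamely ramified sheaf $\F_\chi$ defined by a character
$\chi$, we obtain
$$C_{S!}(\F_\chi)=\sum_{\zeta\ne1}\{1-\zeta\}\otimes(\chi(\zeta)-1).$$
For $n=2$, $\ell$ odd and $\chi\neq1$, this is $-\{4\}$. It is non-zero whenever $2$ is not an
$\ell$-th power in $k$, although $j_!\F_\chi$ and $j_!\Lambda$ have the same characteristic
cycle.

Second, let $p>1$ and $V$ be the covering $w^p-w=a/t$, where $a\in k^\times$ and
$G=\mathbb F_p$. Let $\F_a$ be the sheaf defined by a non-trivial character $\psi$. For
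$i\in\mathbb F_p^\times$ and the uniformizer $1/w$, the function in Proposition
\ref{prcurve}.1 is $i/(w+i)$, whose norm is $i^pt/a$. Hence
$e_G(i)=\{i\}+\frac1p\{t/a\}$ and
$$C_{S!}(\F_a)=\{a/t\}+\sum_{i\in\mathbb F_p^\times}\{i\}\otimes(\psi(i)-1).$$
All the $\F_a$ have Swan conductor $1$, and so the same characteristic cycle. Their refined
localized characteristic classes determine $a$ modulo $\ell$-th powers.

\end{document}
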